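# Spaces of Initial Conditions for Discrete KdV Equations over Finite Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generalized discrete KdV equation is studied with an arbitrary staircase periodicity $(r,s)$. Over any field we construct a smooth variety on which its time evolution is an automorphism. Over $\mathbb F_q$ this removes the indeterminacy without an auxiliary parameter and turns the equation into a permutation of a finite set. We describe the periods and, for odd $r+s$, count the states in closed form. We also prove that no complete variety has this property unless $r=s=1$. The simplest case gives a non-regularizable translation on a family of elliptic curves over a surface.

*Key words:* discrete KdV equation; finite field; space of initial conditions; compactified Jacobian

## 1 Introduction

A reversible system with finitely many states is a permutation, and one can ask how many states it has and how long its cycles are. Soliton equations over a finite field $\mathbb F_q$ should provide highly structured examples, but their evolution is interrupted by division by zero. We study this problem for the generalized discrete KdV equation

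$$
x_n^{t+1}=y_n^t\,\frac{1-\beta+\beta x_n^ty_n^t}{1-\alpha+\alpha x_n^ty_n^t},\qquad
y_{n+1}^{t}=x_n^t\,\frac{1-\alpha+\alpha x_n^ty_n^t}{1-\beta+\beta x_n^ty_n^t}.\tag{1.1}
$$

The case $\beta=0$ is Hirota's discrete KdV equation.

Białecki, Doliwa and Klimczewski [6, 7] constructed solutions of bilinear equations over $\mathbb F_q$. Kanki, Mada and Tokihiro [16] treated (1.1) itself, by perturbing the parameters, evolving over $\mathbb F_q(\epsilon)$ and then putting $\epsilon=0$. Their phase space is infinite, and their results on periods concern soliton solutions. They left open the construction of a space of initial conditions on which

$$
(y_1^t;x_1^t,\dots,x_N^t)\longmapsto (y_{N+1}^t;x_1^{t+1},\dots,x_N^{t+1})\tag{1.2}
$$

becomes an automorphism. Later approaches use $p$-adic numbers [14] or a different local rule [2]. The reduction of soliton equations modulo a prime is still listed as a problem in [15].

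The closest result is due to Dzhamay, Stokes and Willox [8]. For Hirota's equation over $\mathbb C$, they lift the reduction corresponding to (1.2) to a *pseudo*-automorphism of a projective variety, so that indeterminacy in codimension at least two is allowed. Linearization on the Jacobian of a generic spectral curve is classical for systems of this kind [12, 18]. Its consequences for orbits over finite fields appear in [17, 19]. To define the evolution everywhere, one must also treat singular curves and singular values of the variables.

In this article we fix arbitrary $r,s\ge1$ and impose

$$
x_{n+r}^{t}=x_n^{t+s},\qquad y_{n+r}^{t}=y_n^{t+s}.\tag{1.3}
$$

The mapping (1.2) is the case $(r,s)=(N,1)$. In Section 2 we construct, in every characteristic, a smooth quasi-projective variety $X$ on which the evolution is an automorphism. It contains all initial data with nonzero entries, except for finitely many level sets when $r+s$ is even. In Section 3 we obtain the periods and the number of states over $\mathbb F_q$, and compare with [16]. In Section 4 we show that for $r+s\ge3$ no complete variety can take the place of $X$. In particular, for $N\ge2$ no blow-up of $\mathbb P^{N+1}$ makes (1.2) an automorphism, and the pseudo-automorphisms of [8] are not conjugate to automorphisms of projective varieties. Section 5 discusses the scope of the results.

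## 2 A generalized discrete KdV equation on a space of vector bundles

### 2.1 Lax matrices

Let us begin with data from the example in [16]. Over $\mathbb F_7$ take $\alpha=4$, $\beta=0$, $N=2$ and

$$
(y_1;x_1,x_2)=(2;6,5).\tag{2.1}
$$

Then $y_2=4$ and $1-\alpha+\alpha x_2y_2=0$, so (1.2) fails at the first step. We shall see that (2.1) lies on a canonically defined cycle of length $13$.

We work over a field or a discrete valuation ring $R$ in which $\alpha$, $1-\alpha$, $1-\beta$ and $\alpha-\beta$ are units. We assume that either $\beta$ is a unit (case I) or $\beta=0$ (case II). Put

$$
A=\alpha(1-\beta),\qquad B=\beta(1-\alpha),\qquad d=r+s,\qquad g=\lfloor (d-1)/2\rfloor .
$$

Both $A$ and $A-B=\alpha-\beta$ are units. Let $\kappa=1$ for even $d$ and $\kappa=0$ for odd $d$. We use the Lax matrices of the geometric $R$-matrix [13],

$$
U(x)=\begin{pmatrix}\alpha x&1\\ \lambda&(1-\beta)/x\end{pmatrix},\qquad
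V(y)=\begin{pmatrix}\beta y&1\\ \lambda&(1-\alpha)/y\end{pmatrix},
$$

whose determinants are $A-\lambda$ and $B-\lambda$. Comparison of entries shows that (1.1) amounts to

$$
U(x_n^t)V(y_n^t)=V(y_{n+1}^t)U(x_n^{t+1}).\tag{2.2}
$$

Put $v_{2m}=(0,\lambda^m)^{\mathsf T}$ and $v_{2m+1}=(\lambda^m,0)^{\mathsf T}$. Each Lax matrix acts as

$$
v_m\longmapsto v_{m+1}+c_mv_m,\qquad c_{m+2}=c_m.\tag{2.3}
$$

We attach $U(x_n^t)$ to the edge $(n,-t)\to(n+1,-t)$ of $\mathbb Z^2$, and $V(y_n^t)$ to the edge $(n,-t-1)\to(n,-t)$. A *staircase* is a path of $d$ such edges from $(0,0)$ to $(r,s)$, extended periodically. *Initial data* are invertible values of the $d$ variables on it. The ordered product $T$ of the $d$ matrices satisfies

$$
\det T=D:=(A-\lambda)^r(B-\lambda)^s,\qquad
\operatorname{tr}T=h=2\kappa\lambda^{g+1}+\tilde h,\quad \deg\tilde h\le g.\tag{2.4}
$$

Let $S\subset\mathbb A^{g+1}$ be the open set of those $h$ for which $\mu^2-h\mu+D$ is geometrically irreducible. In a factorization $(\mu-D_1)(\mu-D_2)$, the degrees and leading coefficients force $D_1$ and $D_2$ to be monic of degree $d/2$. Hence $S=\mathbb A^{g+1}$ for odd $d$. For even $d$, only the finitely many polynomials $D_1+D_2$ are removed.

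With $\theta=\mu-\kappa\lambda^{g+1}$, the equation $\mu^2-h\mu+D=0$ becomes

$$
\theta^2-\tilde h\theta+f=0,\qquad \deg f\le 2g+1 .
$$

It defines a curve $C_h$ in the total space of $\mathcal O_{\mathbb P^1}(g+1)$. These curves form a flat projective family $C\to S$ of geometrically integral curves of arithmetic genus $g$. Each has one point $P_\infty$ over $\lambda=\infty$, which is smooth for odd $d$. We write $P_A$ and $P_B$ for the points $(\lambda,\mu)=(A,0)$ and $(B,0)$.

### 2.2 States

A Lax matrix describes an inclusion of two vector bundles in particular bases. We keep the inclusion even when the bases cease to exist. The resulting objects are multiplicative Higgs bundles [10, 11] with additional flags.

Let $Z$ be a Noetherian $R$-scheme, and let $\mathcal E$ be a rank two bundle on $\mathbb P^1_Z\setminus\{A,B,0,\infty\}$. A *lattice* at one of the removed points is an extension of $\mathcal E$ to a vector bundle across it. A *chain* is a nested sequence of lattices, indexed by $\mathbb Z$, whose successive quotients are line bundles on the corresponding copy of $Z$.

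A *state* over $Z$ consists of $\mathcal E$, an automorphism $T$ of $\mathcal E$, and the following data, subject to (2.5) below.

1. Increasing chains $L^A_i$ at $A$ and $L^B_j$ at $B$, with $TL^A_i=L^A_{i-r}$ and $TL^B_j=L^B_{j-s}$.
2. An increasing chain $L^\infty_m$ at $\infty$ and generators $\omega_m$ of $L^\infty_m/L^\infty_{m-1}$, with
$$\lambda L_m^\infty=L_{m+2}^\infty,\quad TL_m^\infty=L_{m+d}^\infty,\quad \lambda\omega_m=\omega_{m+2},\quad T\omega_m=\omega_{m+d}.$$
3. In case I only, a decreasing chain $L^0_a$ at $0$, with $\lambda L^0_a=L^0_{a+2}$ and $TL^0_a=L^0_a$.

Let $E_{ij}[a,b]$ be the bundle on $\mathbb P^1_Z$ with lattices $L_i^A$, $L_j^B$, $L_a^0$ and $L^\infty_{b-i-j}$. In case II, where $B=0$, its lattice at $0$ is defined to be $\lambda^cL^B_j$ for $a=2c$ and $\lambda^cL^B_{j+1}$ for $a=2c-1$.

The function $\det T/D$ has no zeros or poles and equals $1$ at $\infty$. The operator $\theta=T-\kappa\lambda^{g+1}$ preserves the lattices at finite points and maps $L_m^\infty$ into $L^\infty_{m+2g+1}$. Hence (2.4) holds. We require on every fibre

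$$
\chi(E_{00}[0,0])=1,\qquad h\in S.\tag{2.5}
$$

Then $\chi(E_{ij}[a,b])=b-a+1$.

We define the space shift $\Psi$ and the time evolution $\Phi$ by relabelling:

$$
\begin{aligned}
\Psi&:\ (L_i^A,L_m^\infty,\omega_m)\mapsto(L_{i+1}^A,L_{m-1}^\infty,\omega_{m-1}),\\
\Phi&:\ (L_j^B,L_m^\infty,\omega_m)\mapsto(L_{j-1}^B,L_{m+1}^\infty,\omega_{m+1}).
\end{aligned}
$$

They replace $E_{ij}$ by $E_{i+1,j}$ and $E_{i,j-1}$ respectively. They are invertible, commute and preserve $h$. The map $T$ gives an isomorphism $\Psi^r\Phi^{-s}\xi\cong\xi$ for every state $\xi$.

To see that isomorphism classes of states form a scheme, we use two known results.

- Direct image identifies torsion-free rank one sheaves on $C_h$ with pairs $(E,\ \theta:E\to E(g+1))$ having the given characteristic polynomial [4, Proposition 3.6]. The identification regards $E$ as an $\mathcal O_{C_h}$-module, and it holds in families.
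- For a flat projective family of geometrically integral curves, the étale sheafification of the functor of such sheaves with fixed Euler characteristic is represented by a projective scheme over the base [1, Theorems 8.1 and 8.5].

Let $\bar J\to S$ be this scheme for $\chi=1$. A universal sheaf $\mathcal F$ exists étale locally and is unique up to a line bundle from the base. Since $\chi=1$, the sheaf $\mathcal F\otimes(\det R\Gamma\mathcal F)^{-1}$ is canonically independent of that choice. It therefore descends to a universal sheaf, whose direct image we take as $E_{00}[0,0]$.

The chains are determined by the further lattices

$$
L^A_{-1},\dots,L^A_{-r},\qquad L^B_{-1},\dots,L^B_{-s},\qquad L_{-1}^\infty,\qquad L_1^0\ \text{ (case I)}.
$$

Their choices form a tower of $\mathbb P^1$-bundles over $\bar J$. Let $Y$ be the closed subscheme of this tower defined by

$$
TL_0^A\subset L^A_{-r},\quad TL_0^B\subset L^B_{-s},\quad TL_1^0\subset L_1^0,\quad
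\theta L^\infty_m\subset L^\infty_{m+2g+1}\ \ (m=-1,0).
$$

Because $\det T=D$, these inclusions imply all the equalities of lattices in 1–3.

It remains to choose the $\omega_m$ modulo automorphisms of $\mathcal F$, which are scalars. For even $d$ the generators $\omega_0,\omega_1$ are arbitrary. For odd $d$ the relation $\omega_d=T\omega_0$ determines all generators from $\omega_0$. This is consistent, since $T^2=hT-D$ acts as $\lambda^d$ on the successive quotients.

Thus states are represented by a quasi-projective scheme $X$. It equals $Y$ for odd $d$ and is a $\mathbb G_m$-torsor over $Y$ for even $d$. States have no nontrivial automorphisms.

### 2.3 Recovery of the equation

Call a vertex $(i,j)$ *regular* for a state if $E_{ij}[0,-1]$ and $E_{ij}[1,0]$ have no cohomology on any fibre. This is an open condition. Multiplication by $\lambda$ shows that it implies the same for every $E_{ij}[m,m-1]$.

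At a regular vertex, $E_{ij}[m,m]$ has a unique section $v_m$ with leading term $\omega_{m-i-j}$. This section also generates $E_{ij}[m,m]/E_{ij}[m+1,m]$, and $\lambda v_m=v_{m+2}$. The bundle $E_{ij}[0,-1]$ is fibrewise $\mathcal O(-1)^2$, so $E_{ij}[0,1]$ is trivial with basis $(v_1,v_0)$. In this basis the lattices of $E_{ij}[a,b]$ at $0$ and $\infty$ are the *standard* ones, spanned by the $v_m$ with $m\ge a$ and $m\le b$ respectively.

Suppose both ends of an edge are regular, with sections $v_m$ and $v_m'$. Then $v_m$ is a section of the bundle $E[m,m+1]$ at the second vertex, and its leading term gives

$$
v_m=v'_{m+1}+c_mv'_m.\tag{2.6}
$$

The inclusion has matrix $\left(\begin{smallmatrix}c_1&1\\ \lambda&c_0\end{smallmatrix}\right)$.

On a horizontal edge its determinant vanishes at $A$. Hence $c_0c_1=A$, and the matrix is $U(x)$ with $x=(1-\beta)/c_0$. On a vertical edge in case I it is likewise $V(y)$. In case II we have $E_{ij}[-1,-1]=E_{i,j+1}[0,0]$, so $c_1=0$, and the matrix is $V(y)$ whenever $c_0$ is invertible. Commutativity of the inclusions around a square is precisely (2.2).

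Conversely, given initial data, let $G_{ij}$ be the product of the Lax matrices along the staircase from $(0,0)$ to $(i,j)$. Take $\mathcal E=\mathcal O^2$ and $T=G_{rs}$. Take the standard chains in 2 and 3, with $\omega_m=v_m$. Let $L_i^A$ and $L_j^B$ be given by $G_{ij}^{-1}\mathcal O^2$. This is well defined because $U$ is invertible at $B$ and $V$ is invertible at $A$.

By (2.3), each Lax matrix shifts the standard chain at $\infty$ by one step. It preserves the standard chain at $0$, except for $V$ in case II, which maps the lattice $\{m\ge-1\}$ onto $\{m\ge0\}$. This exception matches our definition of $E_{ij}[-1,b]$. Hence every vertex of the staircase is regular, with sections $G_{ij}^{-1}v_m$.

The two constructions are mutually inverse, so the initial data with $h\in S$ form an open subscheme of $X$. It is nonempty in every geometric fibre, because $h(0)$ is a nonconstant function of the data. A refactorization (2.2) with invertible variables changes the staircase but not the lattices. Therefore $\Phi$ and $\Psi$ extend the shifts defined by (1.1).

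Finally we prove smoothness. Let $W\subset X$ be the open set where $(0,0)$ is regular. After trivializing at that vertex, a point of $W$ determines lattices $L_1^A,\dots,L_r^A$ and $L_1^B,\dots,L_s^B$. In case II the lattice $L_1^B$ is standard, and we use $L_2^B,\dots,L^B_{s+1}$ instead. These choices form a tower of $d$ projective line bundles.

On the open part of the tower where $(r,s)$ is regular, there is exactly one admissible $T$. It sends the sections $v_m$ at $(r,s)$ to those at $(0,0)$. Thus $W$ is an open subscheme of the tower, and it is smooth with geometrically irreducible fibres of dimension $d$.

All the $E_{ij}[a,b]$ are sheaves on $C_h$, so a state can be twisted by a line bundle of degree zero on $C_h$. The $\omega_m$ are transported by a trivialization at $P_\infty$, whose choice does not affect the isomorphism class.

Let $\xi$ be any geometric point of $X$. Twist $E_{00}[0,-1]$ and $E_{00}[1,0]$ by a large multiple $nP$ of a smooth point, so that both have $H^1=0$ and $\dim H^0=n$. Then subtract $n$ general smooth points. Each subtraction lowers both dimensions by one, because the sheaves are torsion-free. Hence a twist of $\xi$ lies in $W$.

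This twist extends to an automorphism of $X\times_SS'$, where $S'$ is a fibre power of the smooth locus of $C\to S$. Since $S'\to S$ is smooth, $X$ is smooth at $\xi$. Moreover the irreducible orbit $\operatorname{Pic}^0(C_h)\cdot\xi$ meets $W$, so $W$ is dense in every geometric fibre over $R$. We have proved the following.

**Theorem 1.** *For all $r,s\ge1$, the scheme $X$ is smooth and quasi-projective over $R$, with geometrically irreducible fibres of dimension $r+s$. Its formation commutes with base change. It contains the initial data with $h\in S$ as a dense open subscheme, and the time and space shifts of (1.1), (1.3) extend to automorphisms $\Phi,\Psi$ of $X$.*

*For odd $r+s$, all initial data are included and $h:X\to\mathbb A^{g+1}$ is projective. For even $r+s$, the scheme $X$ is a $\mathbb G_m$-torsor over a projective $S$-scheme.*

## 3 Periodic solutions over finite fields

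### 3.1 Periods

Take $R=\mathbb F_q$. Then $\Phi$ permutes the finite set $X(\mathbb F_q)$.

Let $\Delta$ be the part of the Cartier divisor of $\mu$ on $C_h$ lying over $B$. It has degree $s$, and twisting by it replaces $L_j^B$ with $T^{-1}L_j^B=L^B_{j+s}$. Twisting by $-\lambda^*(\infty)$ replaces $(L_m^\infty,\omega_m)$ with $(L^\infty_{m-2},\omega_{m-2})$. Therefore

$$
\Phi^{-2s}\xi=\xi\otimes\mathcal O\bigl(2\Delta-s\lambda^*(\infty)\bigr).\tag{3.1}
$$

If $P_B$ and $P_\infty$ are smooth points, their local rings are discrete valuation rings. The chains at $B$ and $\infty$ are then obtained by adding these points one at a time. The sheaf $\mathcal F=E_{00}[0,0]$ consequently evolves by

$$
\Phi^{-1}:\ \mathcal F\longmapsto\mathcal F(P_B-P_\infty).\tag{3.2}
$$

The same holds for $\Psi$ with $P_A$ in place of $P_B$, and both formulas are valid over any field. For odd $d$ the generators $\omega_m$ are unique up to a common scalar, so (3.2) is a twist of the whole state.

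The group $\operatorname{Pic}^0(C_h)$ is smooth, connected and commutative of dimension $g$. It is built from an abelian variety, a torus and a unipotent group, of dimensions $g_1+g_2+g_3=g$. These have at most $(1+\sqrt q)^{2g_1}$, $(q+1)^{g_2}$ and $q^{g_3}$ rational points. Thus we obtain:

**Theorem 2.** *The period of any $\xi\in X(\mathbb F_q)$ divides $2s\,|\operatorname{Pic}^0(C_h)(\mathbb F_q)|$, and so it is at most $2s(1+\sqrt q)^{2g}$.*

*Suppose that $d$ is odd and $P_B$ is smooth, as it is when $s=1$ or $h(B)\ne0$. Then the period divides the order of $P_B-P_\infty$ in $\operatorname{Pic}^0(C_h)$. It equals this order if $C_h$ is smooth.*

For the data (2.1) we have $h=6\lambda+1$, and $C_h$ is

$$
(2\mu-h)^2=4\lambda^3+4\lambda^2+6\lambda+1 .
$$

At $\lambda=0,\dots,6$ the right side takes the values $1,1,5,2,2,1,2$. The curve is therefore elliptic with $13$ points, and the period is $13$.

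If $C_h$ is rational with $g$ split nodes, the group is $(\mathbb F_q^\times)^g$. The second part of Theorem 2 then gives periods dividing $q-1$, the number found for soliton $\tau$-functions in [16].

### 3.2 Number of states

Let $d$ be odd. We count the states as the trace of a Hecke operator, in the spirit of [10].

Each vertex of a state gives an object $\mathcal P$ consisting of a free $\mathbb F_q[\lambda]$-module of rank two, a chain with generators at $\infty$ and, in case I, a line in the fibre at $0$. The *degree* of an element of the module is the least $b$ for which it lies in $E_{ij}[0,b]$.

A *step* to the next vertex enlarges the module by length one at $A$ or $B$, and raises all degrees by one. A state is the same as a sequence $\mathcal P_0\to\dots\to\mathcal P_d$ of $r$ steps at $A$ followed by $s$ steps at $B$, together with an isomorphism $T:\mathcal P_d\to\mathcal P_0$.

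Choose a basis $p_1,p_2$ of the module with the least sum of degrees. The two degrees have different parity, since otherwise a leading term could be cancelled. By (2.5) they are $-e$ and $e+1$ for some $e\ge0$. We scale the basis to match the generators at $\infty$, and then $p_1$ is unique.

In case II the integer $z=e$ is a complete invariant of $\mathcal P$. In case I the line at $0$ is spanned either by $p_1$ or, after adding a constant multiple of $p_1$ to $p_2$, by $p_2$. We put $z=-e-1$ and $z=e$ respectively, and $z$ is again a complete invariant.

A step at $P\in\{A,B\}$ adjoins $p/(\lambda-P)$, where $p=p_1$ or $p=p_2+cp_1$ with $c\in\mathbb F_q$. The new degrees are $(-e-1,e+2)$ in the first case and $(1-e,e)$ in the second. Hence the $q+1$ steps act on $z$ as follows, for either choice of $P$.

- From $z\ne0$, one step moves one unit away from $0$, and $q$ steps move one unit towards $0$.
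- From $z=0$ in case I, one step leads to each of $\pm1$, and $q-1$ steps stay at $0$.
- From $z=0$ in case II, one step leads to $1$, and $q$ steps stay at $0$.

A sequence with $\mathcal P_d\cong\mathcal P_0$ admits $|\operatorname{Aut}\mathcal P_0|$ choices of $T$. The group $\operatorname{Aut}\mathcal P_0$ acts freely on the resulting pairs, because states have no automorphisms. Thus $|X(\mathbb F_q)|$ is the number of closed walks of length $d$ with arbitrary starting point. As $d$ is odd, each such walk visits $0$.

Let $\Pi(u)$ be the generating function of first returns to $0$. A closed walk visiting $0$ is a sequence of first returns with a marked step in the first one. Hence

$$
|X(\mathbb F_q)|=[u^d]\frac{u\Pi'}{1-\Pi}=d\,[u^d]\bigl(-\log(1-\Pi)\bigr).
$$

Define the series $w$ by $w=u(1+qw^2)$. The excursions to one side of $0$ have generating function $quw$. So $\Pi=(q-1)u+2quw$ in case I and $\Pi=qu+quw$ in case II, which gives respectively

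$$
1-\Pi=\frac{(1-qw)(1+w)}{1+qw^2},\qquad 1-\Pi=\frac{1-qw}{1+qw^2}.
$$

The denominator is even in $u$ and does not contribute. Lagrange's formula $d[u^d]H(w)=[w^{d-1}]H'(w)(1+qw^2)^d$ now yields:

**Theorem 3.** *For $r+s=d=2g+1$,*

$$
|X(\mathbb F_q)|=\begin{cases}\displaystyle\sum_{j=0}^g\binom dj\,(q^{d-j}-q^j),&\beta\ne0,\\[3mm]
\displaystyle\sum_{j=0}^g\binom dj\,q^{d-j},&\beta=0.\end{cases}
$$

For $d=3$ these numbers are $(q-1)(q^2+4q+1)$ and $q^3+3q^2$.

### 3.3 Reduction from a function field

Now let $R$ be a discrete valuation ring with residue field $\mathbb F_q$. The choice $R=\mathbb F_q[\epsilon]_{(\epsilon)}$ is the method of [16], and $R=\mathbb Z_p$ is that of [14]. Initial data in $R^\times$ whose reduced trace lies in $S$ define a point $\xi\in X(R)$. Its reduction $\bar\xi$ depends only on the reduced data and parameters. Since $\Phi$ and $\Psi$ are defined over $R$, they commute with reduction.

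Let $x$ be the rational function on $X$ attached to the edge $(0,0)\to(1,0)$. For $i=0,1$ put $E=E_{i0}[0,0]$. Locally on $X$, and for large $n$, the map

$$
H^0(E(nA))\to H^0(E(nA)/E)
$$

is a $2n\times(2n+1)$ matrix. Its vector of signed maximal minors is a section $\sigma_i$ of $E$.

Let $\tau_i$ and $\tau_i'$ be the images of $\sigma_i$ in $E/E_{i0}[0,-1]$ and $E/E_{i0}[1,0]$. We trivialize the first quotient by $\omega_{-i}$, and the second by a generator common to $i=0,1$. By Laplace expansion, $\tau_i$ and $\tau_i'$ are determinants of square matrices computing the cohomology of these two subsheaves. They vanish exactly where that cohomology is nonzero.

In (2.6) we have $v_0=\sigma_0/\tau_0$ and $v_0'=\sigma_1/\tau_1$. Taking leading terms at $\lambda=0$, we find

$$
x=(1-\beta)\frac{\tau_0\tau_1'}{\tau_0'\tau_1}.
$$

So $x$ is a morphism to $\mathbb P^1$ outside the closed set $I=\{\tau_0\tau_1'=\tau_0'\tau_1=0\}$. By Section 2.3, a value $x_n^t$ computed over the fraction field of $R$ equals $x(\Psi^n\Phi^t\xi)$. This gives:

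**Corollary 4.** *Consider values computed from $\xi$ by (1.1) over the fraction field of $R$, all intermediate values being finite and nonzero. If $\Psi^n\Phi^t\bar\xi\notin I$, the reduction of $x_n^t$ is $x(\Psi^n\Phi^t\bar\xi)\in\mathbb P^1(\mathbb F_q)$. At these sites the reduced solution is independent of the lifting and is periodic with the period of $\bar\xi$. After each period, all variables on the staircase reduce to their initial values.*

## 4 Non-existence of a complete space of initial conditions

Let $d\ge3$, so that $g\ge1$, and let $R=k$ be a field. For a non-existence statement we may assume that $k$ is algebraically closed.

Write $\{A',B'\}=\{A,B\}$, where $A'$ is a root of $D$ of multiplicity $\nu\ge2$. Let $\Sigma=\Psi$ if $B'=A$, and $\Sigma=\Phi^{-1}$ if $B'=B$. On a smooth spectral curve, $\Sigma$ acts on $\mathcal F$ as translation by $P_{B'}-P_\infty$.

Degenerations have been used to obstruct regularization in [9]. Translations, however, are always regularizable over a one-dimensional base [9], so we compare infinitely many degenerations.

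### 4.1 Degenerations of the spectral curve

Fix an integer $\ell\ge1$. Choose $c,z_1,\dots,z_g\in k((\pi))$, algebraically independent over $k$, such that

$$
\operatorname{val}c=-1,\qquad \operatorname{val}(z_1-A')=\ell,
$$

and such that $z_2,\dots,z_g$ are integral, with residues distinct from each other and from $A$ and $B$. This is possible because $k((\pi))$ has infinite transcendence degree over $k(\pi)$. Put

$$
h=(c+2\kappa\lambda)\prod_{i=1}^g(\lambda-z_i).
$$

The coefficients of $\tilde h$ are algebraically independent, so we obtain an embedding of $K=k(S)$ in $k((\pi))$. Its image is dense, since it contains $k$ and the coefficient of $\lambda^g$, which has valuation $-1$.

Let $\Omega$ be a complete algebraically closed valued extension of $k((\pi))$. We regard the normalization of $C_h$ as a double cover of the Berkovich line over $\Omega$ [5, Chapter 4]. Where $2\operatorname{val}h<\operatorname{val}D$, the two roots $\mu$ have different valuations. There the cover splits into two sheets, each mapped isomorphically to the base.

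Starting at the Gauss point, move a distance $u$ towards one of $z_1,\dots,z_g,\infty$. The inequality holds for $0\le u<\rho$ and becomes an equality at $u=\rho$, as the following table shows.

| direction | $\operatorname{val}h$ | $\operatorname{val}D$ | $\rho$ |
|---|---|---|---|
| $z_1$ | $u-1$ | $\nu\min(u,\ell)$ | $\rho_1=1+\nu\ell/2$ |
| $z_i$, $i\ge2$ | $u-1$ | $0$ | $\rho_i=1$ |
| $\infty$ | $-1-gu$ | $-du$ | $\rho_\infty=2-\kappa$ |

At the endpoint, an affine change of $\lambda$ and a rescaling of $\mu$ give the reduced polynomial

$$
\mu^2-\gamma\lambda\mu+\gamma',\qquad
\mu^2-\gamma\lambda^g\mu-\lambda^{2g+1},\qquad\text{or}\qquad
\mu^2-(2\lambda+\gamma)\lambda^g\mu+\lambda^{2g+2},
$$

with $\gamma,\gamma'\ne0$. These belong to $z_i$, to $\infty$ for odd $d$, and to $\infty$ for even $d$.

All three are irreducible. The first is linear in $\lambda$ with coprime coefficients, and the second is irreducible by the degree argument of Section 2.1. The third becomes $\gamma/\lambda=(\mu'-1)^2/\mu'$ with $\mu=\lambda^{g+1}\mu'$. Hence each endpoint has a single preimage.

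The preimage of the $g+1$ segments is therefore a graph $\Gamma$ with two vertices $G_\pm$ over the Gauss point, joined by edges of lengths $2\rho_1,\dots,2\rho_g,2\rho_\infty$. We take $G_-$ on the sheet where $\mu$ is small.

The first Betti number of a Berkovich curve is at most its genus [5, Chapter 4], and that of $\Gamma$ is $g$. It follows that $C_h$ is smooth and that $\Gamma$ is its skeleton. The point $P_{B'}$ retracts to $G_-$, because the cover splits over the residue disc of $B'$. The point $P_\infty$ retracts to the midpoint $G_\infty$ of the last edge.

By the slope formula, retraction sends principal divisors to divisors of continuous piecewise linear functions with integer slopes [3]. Thus it induces a homomorphism $\operatorname{Pic}(C_\Omega)\to\operatorname{Pic}(\Gamma)$.

Suppose that $m(G_--G_\infty)$, with $m\ge1$, is the divisor of such a function $\psi$. Put $\delta=|\psi(G_+)-\psi(G_-)|$.

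If $\delta=0$, then $\psi$ is constant on the first $g$ edges. The slopes at $G_+$ sum to zero, so $\psi$ is constant from $G_+$ to $G_\infty$, and hence everywhere. This contradicts $m\ge1$. The slope on the first edge is therefore a nonzero integer, and $\delta\ge2\rho_1$.

On the other hand, $\psi$ attains its extrema at $G_-$ and $G_\infty$. The outgoing slopes at $G_-$ thus have one sign, and they sum to $\pm m$. Hence

$$
\delta\le|\psi(G_\infty)-\psi(G_-)|\le\rho_\infty m\le2m .
$$

Since $\rho_1>\ell$, we conclude that

$$
m(G_--G_\infty)=0\ \text{ in }\operatorname{Pic}(\Gamma),\quad m\ge1\quad\Longrightarrow\quad m>\ell.\tag{4.1}
$$

### 4.2 A bound independent of the degeneration

We have seen that the generic spectral curve is smooth. Over $\bar K$, any line bundle on it with $\chi=1$ gives a state, by modification at $P_A$, $P_B$, $P_\infty$ and, in case I, a point over $0$. Hence $X\to S$ is dominant, and $K\subset F:=k(X)$.

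The generic state gives a line bundle $\mathcal F$ on $C_F$. By (3.2), the automorphism $\sigma=\Sigma^*$ of $F$ over $K$ satisfies

$$
\sigma(\mathcal F)\cong\mathcal F(P_{B'}-P_\infty).\tag{4.2}
$$

Assume that $\sigma^n$, for some $n\ge1$, comes from an automorphism of a complete variety $X'$ with function field $F$. Let $O\subset K$ be the valuation ring obtained in Section 4.1, with uniformizer $\varpi$. Let $\mathcal X$ be the reduced closure of the image of $\operatorname{Spec}F$ in $X'\times_k\operatorname{Spec}O$. It is integral, proper and flat over $O$, and $\sigma^n$ acts on it. Its generic fibre does not depend on $O$.

Let $\mathcal V$ be the set of valuations of $F$ centred at generic points $\eta$ of the closed fibre of $\mathcal X$. Each $\mathcal O_{\mathcal X,\eta}$ is a one-dimensional Noetherian local domain. By the Krull–Akizuki theorem and its length estimate, the valuations centred at $\eta$ are discrete. Their number is at least $1$ and at most the length of $\mathcal O_{\mathcal X,\eta}/\varpi$.

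If $X'$ is projective, fix a projective embedding. The sum of these lengths is at most the degree of the closed fibre, which by flatness equals the degree $M$ of the generic fibre. Thus

$$
1\le|\mathcal V|\le M,\qquad M\text{ independent of }\ell.\tag{4.3}
$$

If $X'$ is only complete, Chow's lemma gives a birational morphism $X''\to X'$ with $X''$ projective. The closed fibres of both models have pure dimension $\operatorname{tr.deg}(F/K)$. So a valuation in $\mathcal V$ is also centred at a generic point of the closed fibre for $X''$, and (4.3) again holds.

Since $\sigma^n$ permutes $\mathcal V$, some valuation $w\in\mathcal V$ is fixed by $\sigma^m$ with $1\le m\le nM$. Normalize $w$ to extend $\operatorname{val}$, and let $\Omega$ be a completed algebraic closure of $(F,w)$. Then $\sigma^m$ extends to an isometric automorphism of $\Omega$. It fixes $K$, and hence the completion $k((\pi))$.

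Every point of $\Gamma$ is specified by an element of $k((\pi))$, a radius and the valuation of $\mu$. The induced map on the Berkovich curve therefore fixes $\Gamma$ pointwise and commutes with retraction. It follows that $\mathcal F$ and $\sigma^m(\mathcal F)$ have the same class in $\operatorname{Pic}(\Gamma)$.

By (4.2) and (4.1) we obtain $\ell<m\le nM$. This is false for large $\ell$, so no positive power of $\Sigma$ is an automorphism of a complete model. Because $\Psi^r=\Phi^s$, the same holds for all nonzero powers of $\Phi$ and $\Psi$.

For $r=s=1$, on the other hand, the product $xy$ is conserved and (1.1) shows that $\Phi=\Psi$ is an involution. It acts regularly on the closure of its graph in $(\mathbb P^1)^4$. We arrive at the following.

**Theorem 5.** *Let $k$ be any field and let $n\ne0$. The map $\Phi^n$ is birationally conjugate to an automorphism of a complete variety, smooth or singular, if and only if $r=s=1$. The same holds for $\Psi^n$.*

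## 5 Discussion and concluding remarks

Theorems 1 and 5 answer the question on spaces of initial conditions raised in [16]. A smooth space on which the evolution is an automorphism exists, and for odd $r+s$ all its level sets are projective. For $r+s\ge3$ no such space is complete. The maps studied in [8] are birationally conjugate to $\Psi$ for $\beta=0$ and $(r,s)=(N,1)$, through $u_n^t=1/x_n^t$ and a rescaling. On a projective variety, the passage to pseudo-automorphisms made there is therefore unavoidable.

For $\beta=0$ and $(r,s)=(2,1)$, a generic state is just a line bundle of degree one on the elliptic curve $C_h$. Theorem 5 then says that translation by the section $(\lambda,\mu)=(0,0)$ on the family

$$
\mu^2-(h_0+h_1\lambda)\mu=\lambda(\lambda-A)^2,\qquad (h_0,h_1)\in\mathbb A^2,
$$

is not conjugate to an automorphism of any complete threefold. Favre and Kuznetsova [9, Section 1] suspected that non-regularizable translations exist on families of elliptic curves over a surface. This example confirms their expectation in the algebraic setting.

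The condition (1.3) is no restriction for an initial-boundary value problem on a finite rectangle. Two sides of the rectangle form one period of a staircase, and adding a column if necessary makes $r+s$ odd. Corollary 4 thus applies to all nonzero data on such a rectangle.

Some questions remain. We have not treated zero initial values or, for even $r+s$, the finitely many reducible spectral curves. At points of $I$ the state and its evolution are defined, but we assign no value to $x$. Finally, a state is a global object attached to a whole period, and we do not know whether $\Phi$ can be encoded by a local rule on a finite alphabet.
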